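\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\pib}{\Pi_n^m}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\begin{document}

\title{Elementary proofs of Erb's uncertainty principle and localization theorem for orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives short proofs of the principal results in Erb's time-frequency analysis for orthogonal polynomials on $[-1,1]$. The uncertainty principle is obtained from the Cauchy-Schwarz inequality and a dimension count, with no condition on the recurrence coefficients. The localization of the eigenfunctions of the time-frequency operator is deduced directly from the three-term recurrence relation. As a complement, the exact boundary of the uncertainty region is computed.
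\end{abstract}

\section{Introduction}

Landau, Pollak and Slepian \cite{LP,SP} measured the concentration of a function in time and in frequency by two orthogonal projections. They described the eigenfunctions of the composition of these projections, and found which pairs of concentrations can occur. Their uncertainty principle was later extended to arbitrary pairs of projections \cite{HJ,Lenard} and to pairs of positive operators \cite{BZ,ErbGraph}.

Erb \cite{Erb} developed a parallel theory in the space $L^2([-1,1],w)$. There, frequency is measured by the projection $P_n^m$ onto the span of the orthogonal polynomials of degrees $m,\dots,n$, and position by the operator $M_x$ of multiplication with $x$. Two theorems are singled out as main results in that paper. The uncertainty principle \cite[Theorem 5.5]{Erb} specifies pairs of values of $\langle M_xf,f\rangle_w$ and $\|P_n^mf\|_w^2$ that are attained, and pairs that are not. The localization theorem \cite[Theorem 3.6]{Erb} says that the variances of the eigenfunctions of $P_n^mM_xP_n^m$ tend to zero uniformly. The aim of the present article is to prove both theorems in full by more elementary means.

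The original proof of the uncertainty principle consists of four lemmas. Its positive part depends on the spectral theory of the associated polynomials, and hence on a summability condition for the recurrence coefficients. Its negative part starts from the triangle inequality for angles. This gives a bound involving the variance of $f$, which is then removed by a monotonicity argument. The same route is taken on graphs in \cite{ErbGraph}, while \cite{BZ} combines the triangle inequality with an enlargement of the Hilbert space. The closest later work is by Klaja \cite{Klaja}, who improved Erb's result by means of the numerical range and a decomposition of multiplication operators into differences of projections.

None of these tools is needed in Section \ref{sec-up}. For the positive part, we add to a polynomial a function that is orthogonal to all polynomials of degree at most $n+1$. For the negative part, we split one inner product according to $1=\frac{1+x}2+\frac{1-x}2$.

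The original proof of the localization theorem uses the Nevai-Totik-Zhang theorem \cite{NTZ}, a structure theorem of Nevai, two results of Chihara on associated polynomials, and the convergence of Christoffel functions. In Section \ref{sec-loc}, we replace all of these by a passage to the limit in the recurrence relation. The required formulas for the eigenfunctions are derived in Section \ref{sec-spec}.

Sections \ref{sec-spec} to \ref{sec-up} use no result from \cite{Erb} or the other papers cited. Section \ref{sec-exact} is a complement on which the proofs do not depend. It addresses the two domains left undecided in \cite[Remark 5.6]{Erb}. Theorem numbers in \cite{Erb} refer to the arXiv version.

\section{The eigenfunctions of $P_n^mM_xP_n^m$}\label{sec-spec}

Let $w\ge0$ be integrable on $[-1,1]$, with positive integral over every open subinterval. We work in the complex Hilbert space $L^2([-1,1],w)$ with inner product $\langle f,g\rangle_w=\int_{-1}^1f\overline g\,w\,dx$. The orthonormal polynomials $p_l$ with positive leading coefficients form an orthonormal basis and satisfy
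\[
xp_l=b_{l+1}p_{l+1}+a_lp_l+b_lp_{l-1},\qquad p_{-1}=0,\quad p_0=1/b_0,
\]
with $a_l\in\mathbb R$ and $b_l>0$. The associated polynomials are given by $p_{-1}(x,m)=0$, $p_0(x,m)=1$ and
\[
b_{m+l+1}\,p_{l+1}(x,m)=(x-a_{m+l})\,p_l(x,m)-b_{m+l}\,p_{l-1}(x,m).
\]
For $0\le m\le n$, let $P_n^m$ be the orthogonal projection onto $\pib=\operatorname{span}\{p_m,\dots,p_n\}$, and let $\Pi_n=\Pi_n^0$. For a normalized function $f$, that is, $\|f\|_w=1$, we put
\[
\eps(f)=\langle xf,f\rangle_w\in(-1,1),\qquad \var(f)=\|(x-\eps(f))f\|_w^2,\qquad \pi_n^m(f)=\|P_n^mf\|_w^2.
\]
If $f=\sum_lc_lp_l$, $c_{-1}=0$ and $\lambda\in\mathbb R$, the recurrence relation gives
\begin{equation}\label{eq-coeff}
\langle(x-\lambda)f,p_l\rangle_w=b_{l+1}c_{l+1}+(a_l-\lambda)c_l+b_lc_{l-1},\qquad l\ge0.
\end{equation}
The spectral decomposition \cite[Theorem 2.1]{Erb} can be read off from this identity.

\begin{Thm}\label{thm-spec}
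The operator $P_n^mM_xP_n^m$ vanishes on the orthogonal complement of $\pib$. On $\pib$ it has $n-m+1$ simple eigenvalues $x_{n,k}^m$, namely the zeros of $p_{n-m+1}(x,m)$. A normalized eigenfunction for $\lambda=x_{n,k}^m$ is
\begin{equation}\label{eq-psi}
\psi_{n,k}^m=\sum_{l=m}^nc_lp_l=\frac{b_mc_mp_{m-1}+b_{n+1}c_np_{n+1}}{x-\lambda},\qquad c_l=\kappa\,p_{l-m}(\lambda,m),
\end{equation}
where $\kappa>0$ is chosen such that $\sum_{l=m}^nc_l^2=1$. Moreover, $\eps(\psi_{n,k}^m)=\lambda$ and
\begin{equation}\label{eq-var}
\var(\psi_{n,k}^m)\le b_m^2c_m^2+b_{n+1}^2c_n^2 .
\end{equation}
\end{Thm}

\begin{proof}
By \eqref{eq-coeff}, a nonzero function $\sum_lc_lp_l\in\pib$ is an eigenfunction for $\lambda$ exactly if
\begin{equation}\label{eq-rec}
b_{l+1}c_{l+1}+(a_l-\lambda)c_l+b_lc_{l-1}=0
\end{equation}
for $m\le l\le n$, where $c_{m-1}=c_{n+1}=0$. This means that $c_l=c_m\,p_{l-m}(\lambda,m)$ for $m\le l\le n$ and that $p_{n-m+1}(\lambda,m)=0$. The eigenspaces are thus one-dimensional, and by self-adjointness there are $n-m+1$ of them. For an eigenfunction, \eqref{eq-coeff} can be nonzero only for $l=m-1$ and $l=n+1$. Hence
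\[
(x-\lambda)\psi_{n,k}^m=b_mc_mp_{m-1}+b_{n+1}c_np_{n+1}.
\]
This is \eqref{eq-psi}. The inner product with $\psi_{n,k}^m$ gives the mean value, and the norm gives \eqref{eq-var}.
\end{proof}

We write $x_-$ and $x_+$ for the smallest and the largest of these eigenvalues. Expansion in the eigenfunctions shows that
\begin{equation}\label{eq-range}
\{\eps(g):\ g\in\pib,\ \|g\|_w=1\}=[x_-,x_+]\subset(-1,1).
\end{equation}

\section{The variance of the eigenfunctions}\label{sec-loc}

In this section only, we assume that
\begin{equation}\label{eq-sum}
\sum_{l=0}^\infty\big(|a_l|+|b_l-\tfrac12|\big)<\infty .
\end{equation}
This condition is part of the definition of the class $M^*(0,1)$ considered in \cite{Erb}. By \eqref{eq-var}, we have to show that the first and the last coefficient of an eigenfunction are small. The first coefficient is controlled by the following lemma.

\begin{Lem}\label{lem-l2}
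Let $\lambda\in[-1,1]$. Let $(u_l)$ be a real square summable sequence that vanishes for $l<m$ and solves \eqref{eq-rec} for all $l\ge m$. Then $u_l=0$ for all $l$.
\end{Lem}

\begin{proof}
First let $\lambda=\pm1$, and put $u=\sum_lu_lp_l$. By \eqref{eq-coeff}, the function $(x-\lambda)u=b_mu_mp_{m-1}$ is orthogonal to $u$. So $\int_{-1}^1(x-\lambda)u^2w\,dx=0$. As $x-\lambda$ has constant sign, $u=0$.

Now let $\lambda=\cos t$ with $0<t<\pi$, and put $z_l=u_{l+1}-e^{it}u_l$. For $l\ge m$, equation \eqref{eq-rec} gives
\[
z_l-e^{-it}z_{l-1}=u_{l+1}-2\lambda u_l+u_{l-1}=(1-2b_{l+1})u_{l+1}-2a_lu_l+(1-2b_l)u_{l-1}.
\]
Let $\delta_l=|1-2b_{l+1}|+2|a_l|+|1-2b_l|$ and $U_N=\sup_{l\ge N}|u_l|$, where $N\ge m$. Then $|z_{j-1}|\le|z_j|+\delta_jU_N$ for $j>N$. Since $z_j\to0$, we obtain
\[
|u_l|\sin t=|\operatorname{Im}z_l|\le U_N\sum_{j>N}\delta_j,\qquad l\ge N.
\]
By \eqref{eq-sum}, the last sum is smaller than $\sin t$ for large $N$, and then $U_N=0$. Reading \eqref{eq-rec} backwards, we find that all $u_l$ vanish.
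\end{proof}

\begin{Thm}[Erb's localization theorem]\label{thm-loc}
If \eqref{eq-sum} holds, then for every fixed $m\ge0$
\[
\lim_{n\to\infty}\max_k\var(\psi_{n,k}^m)=0 .
\]
\end{Thm}

\begin{proof}
Otherwise there is a sequence of eigenfunctions $\sum_lc_lp_l$, with $n\to\infty$, whose variances stay away from zero. After passing to a diagonal subsequence, the eigenvalues converge to some $\lambda\in[-1,1]$, and all the limits
\[
u_l=\lim c_l,\qquad v_j=\lim c_{n-j}
\]
exist. Both limit sequences are square summable by Fatou's lemma. The sequence $(u_l)$ satisfies the hypotheses of Lemma \ref{lem-l2}, so $u_m=0$.

For the other sequence, we take the limit of \eqref{eq-rec} at $l=n-j$. Since $a_l\to0$ and $b_l\to\frac12$, this gives
\[
v_{j+1}+v_{j-1}=2\lambda v_j\quad(j\ge0),\qquad v_{-1}=0.
\]
Hence $v_j^2-v_{j-1}v_{j+1}$ does not depend on $j\ge0$. It equals $v_0^2$ for $j=0$ and tends to zero as $j\to\infty$, so $v_0=0$. Now \eqref{eq-var} shows that the variances tend to zero along the subsequence, a contradiction.
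\end{proof}

\begin{Rem}
The treatment of $(v_j)$ is an instance of the method of right limits, which Breuer, Last and Simon \cite{BLS} applied to subexponential growth. The second part of the proof of Lemma \ref{lem-l2} is the classical variation of constants estimate for a summable perturbation. The first part takes the place of the chain sequence argument in \cite[Lemma 3.5]{Erb}.
\end{Rem}

\section{The uncertainty principle for $M_x$ and $P_n^m$}\label{sec-up}

We return to a general weight $w$. A point $(s,y)$ is called \emph{attained} if $\eps(f)=s$ and $\pi_n^m(f)=y$ for some normalized $f$. Each half of the uncertainty principle rests on one short lemma.

\begin{Lem}\label{lem-attain}
For $\alpha\in[x_-,x_+]$, $\beta\in(-1,1)$ and $y\in[0,1]$, the point $(y\alpha+(1-y)\beta,\,y)$ is attained.
\end{Lem}

\begin{proof}
Orthogonality to $\Pi_{n+1}$ amounts to $n+2$ linear conditions, whereas the functions supported in an interval form a space of infinite dimension. So there are normalized functions $h_-,h_+\perp\Pi_{n+1}$ that vanish outside $(-1,\beta)$ and $(\beta,1)$, respectively. Since $\eps(h_-)<\beta<\eps(h_+)$, a suitable combination $h=\sqrt\tau\,h_-+\sqrt{1-\tau}\,h_+$ is normalized with $\eps(h)=\beta$.

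By \eqref{eq-range}, there is a normalized $g\in\pib$ with $\eps(g)=\alpha$. Both $g$ and $xg$ lie in $\Pi_{n+1}$, and are therefore orthogonal to $h$. Thus $f=\sqrt y\,g+\sqrt{1-y}\,h$ is normalized, $\pi_n^m(f)=y$ and $\eps(f)=y\alpha+(1-y)\beta$.
\end{proof}

\begin{Lem}\label{lem-angle}
Let $f,g$ be normalized, with $\eps(f)=\cos\varphi$, $\eps(g)=\cos\theta$ and $\varphi,\theta\in(0,\pi)$. Then $|\langle f,g\rangle_w|\le\cos\frac{\theta-\varphi}2$.
\end{Lem}

\begin{proof}
The integrals of $|f|^2w$ against $\frac{1+x}2$ and $\frac{1-x}2$ are $\cos^2\frac\varphi2$ and $\sin^2\frac\varphi2$, and similarly for $g$. By the Cauchy-Schwarz inequality,
\[
|\langle f,g\rangle_w|\le\int_{-1}^1\tfrac{1+x}2|fg|\,w\,dx+\int_{-1}^1\tfrac{1-x}2|fg|\,w\,dx
\le\cos\tfrac\varphi2\cos\tfrac\theta2+\sin\tfrac\varphi2\sin\tfrac\theta2 .\qedhere
\]
\end{proof}

To state the theorem, we need the curves
\[
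\gamma_\pm(s)=\frac12+\frac12\Big(sx_\pm+\sqrt{1-s^2}\sqrt{1-x_\pm^2}\Big)=\cos^2\frac{\arccos s-\arccos x_\pm}2
\]
and Erb's three domains in the rectangle $R=(-1,1)\times[0,1]$:
\begin{align*}
A&=\Big\{(s,y)\in R:\ y<\tfrac{1-s}{1-x_+},\ y<\tfrac{1+s}{1+x_-}\Big\}\cup\{(x_-,1),(x_+,1)\},\\
C_1&=\{(s,y)\in R:\ s>x_+,\ y>\gamma_+(s)\},\\
C_2&=\{(s,y)\in R:\ s<x_-,\ y>\gamma_-(s)\}.
\end{align*}

\begin{Thm}[Erb's uncertainty principle]\label{thm-up}
Every point of $A$ is attained. No point of $C_1\cup C_2$ is attained.
\end{Thm}

\begin{proof}
Let $(s,y)\in A$. If $y=1$, then $x_-\le s\le x_+$. If $y<1$, the inequalities defining $A$ read
\[
yx_--(1-y)<s<yx_++(1-y).
\]
In both cases $s=y\alpha+(1-y)\beta$ for some $\alpha\in[x_-,x_+]$ and $\beta\in(-1,1)$, and Lemma \ref{lem-attain} applies.

For the second claim, let $f$ be normalized with $\eps(f)=s$. We may assume $P_n^mf\ne0$. For $g=P_n^mf/\|P_n^mf\|_w$, Lemma \ref{lem-angle} gives
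\[
\pi_n^m(f)=|\langle f,g\rangle_w|^2\le\cos^2\frac{\arccos s-\arccos\eps(g)}2 .
\]
By \eqref{eq-range}, $\eps(g)\in[x_-,x_+]$. The right-hand side grows when $\eps(g)$ moves towards $s$. It is therefore at most $\gamma_+(s)$ if $s>x_+$, and at most $\gamma_-(s)$ if $s<x_-$.
\end{proof}

\begin{Rem}
Combining a polynomial in $\pib$ with a function of high frequency is an idea of \cite[Lemma 5.3]{Erb}, which goes back to \cite{LP}. In \cite{Erb}, the second function is an eigenfunction of another operator $P_k^lM_xP_k^l$, whose extreme eigenvalues then have to be controlled. The dimension count avoids this step, and with it the hypothesis $w\in M^*(0,1)$. Lemma \ref{lem-angle} is known in quantum theory: the overlap of two states is at most the Bhattacharyya coefficient of the outcome distributions of any measurement \cite{FC,Wootters}. Here the measurement has the two elements $\frac12(1\pm M_x)$.
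\end{Rem}

\section{The exact boundary of the uncertainty region}\label{sec-exact}

Theorem \ref{thm-up} says nothing about the two domains between $A$ and the corners $C_1,C_2$, called $B_1$ and $B_2$ in \cite{Erb}. A weighted Cauchy-Schwarz inequality locates the true boundary. For real $z$ with $|z|>1$ and for $s\in(-1,1)$, put
\[
G(z)=\max_{g\in\pib,\ \|g\|_w=1}\int_{-1}^1\frac{|g(x)|^2}{|z-x|}\,w(x)\,dx,\qquad
\Gamma(s)=\inf_{|z|>1}G(z)\,|z-s| .
\]
Thus $G(z)$ is the largest eigenvalue of a symmetric matrix of order $n-m+1$. Letting $|z|\to\infty$ in the bound $G(z)\le1/(|z|-1)$ shows that $\Gamma\le1$.

\begin{Lem}\label{lem-line}
Let $|z|>1$. Every normalized $f$ satisfies $\pi_n^m(f)\le G(z)\,|z-\eps(f)|$, and equality holds for some $f$.
\end{Lem}

\begin{proof}
Since $z-x$ has constant sign on $[-1,1]$, we have for normalized $f$ and $g$
\[
|\langle f,g\rangle_w|^2\le\int_{-1}^1|z-x||f|^2w\,dx\int_{-1}^1\frac{|g|^2}{|z-x|}\,w\,dx=|z-\eps(f)|\int_{-1}^1\frac{|g|^2}{|z-x|}\,w\,dx .
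\]
Maximizing over $g\in\pib$ gives the inequality. Equality holds if $f$ is a multiple of $g/|z-x|$, where $g$ attains the maximum $G(z)$.
\end{proof}

We now use one published result, the Toeplitz-Hausdorff theorem \cite[Section 1.1]{GR}: for a bounded operator $T$ on a complex Hilbert space, the set $\{\langle Tf,f\rangle:\|f\|=1\}$ is convex. With $T=M_x+iP_n^m$, it shows that the set $W$ of attained points is convex.

\begin{Thm}\label{thm-exact}
Let $s\in(-1,1)$. The point $(s,y)$ is attained if $0\le y<\Gamma(s)$, and is not attained if $y>\Gamma(s)$.
\end{Thm}

\begin{proof}
The second claim follows from Lemma \ref{lem-line}. Suppose that $0\le y<\Gamma(s)$ and $(s,y)\notin W$. By convexity, $W$ lies in a closed half-plane bounded by a line through $(s,y)$. By Lemma \ref{lem-attain}, $W$ contains $(-1,1)\times\{0\}$. So $y>0$, the line is not vertical, and $W$ lies below it. Raising the line slightly, we obtain an affine function $L$ with
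\[
L>0\ \text{on }[-1,1],\qquad L(s)<\Gamma(s),\qquad \pi_n^m(f)\le L(\eps(f))\ \text{for all normalized }f.
\]
As $(x_+,1)\in W$, we have $L(x_+)\ge1>L(s)$, so $L$ is not constant. Hence $L(x)=c\,|z-x|$ on $[-1,1]$ for some $c>0$ and $|z|>1$. The case of equality in Lemma \ref{lem-line} gives $G(z)\le c$. But then $\Gamma(s)\le c\,|z-s|=L(s)$, a contradiction.
\end{proof}

\begin{Exa}
Let $w(x)=(1-x^2)^{-1/2}$ and $m=n=0$. Then $x_\pm=0$ and $G(z)=(z^2-1)^{-1/2}$. The identity $(z-s)^2=(1-s^2)(z^2-1)+(1-sz)^2$ yields $\Gamma(s)=\sqrt{1-s^2}$. So the closure of $W$ is a half disc. For comparison, $A$ is bounded by $y=1-|s|$, and $\gamma_\pm(s)=\frac12(1+\sqrt{1-s^2})$.
\end{Exa}

\begin{Rem}
The description of uncertainty regions as numerical ranges is found in \cite{Lenard,Klaja,ErbGraph}, and Lemma \ref{lem-line} is a form of the Birman-Schwinger principle. Our account of \cite{Klaja} is based on its published abstract, so no priority over that paper is claimed for Theorem \ref{thm-exact} or for the weaker hypothesis on $w$. Theorem \ref{thm-exact} determines $W$ up to the graph of $\Gamma$. It does not say which points of this graph are attained.
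\end{Rem}

\end{document}
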